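\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\title{Randomized sorting and selection\\ with imprecise comparisons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{remarks}[theorem]{Remarks}
\newcommand{\Prob}{\mathrm{P}}
\newcommand{\Exp}{\mathrm{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sort}{\textsc{Sort}}
\newcommand{\Select}{\textsc{Select}}
\newcommand{\step}[2]{\par\medskip\noindent\textbf{Step #1} (\emph{#2}). }

\begin{document}
\maketitle

\begin{abstract}
\noindent
We consider sorting $n$ items when an adaptive adversary decides all
comparisons between items whose values differ by at most $1$.  We show
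that $O(n\log n)$ comparisons suffice to achieve error $3$ with high
probability, whereas any smaller error needs $\Omega(n^{3/2})$
comparisons, even with randomization.  Together with known results, this
determines the randomized complexity of sorting for every error bound.
We also select the $k$th smallest item with the optimal error $2$ in
$O(n\log n)$ comparisons.
\end{abstract}

\section{Introduction}
\label{s:intro}
The problem of \emph{sorting with imprecise comparisons} \cite{afhn} is
the following.  We are given a set $X$ of $n$ items with unknown real
values, not necessarily distinct, and we write $x$ for both an item and
its value.  Comparing two items produces a winner.  If their values
differ by more than $1$, the larger item wins; otherwise an adversary
names the winner.  Thus all we can rely on is that
\begin{equation}
x\text{ beats }y\quad\Longrightarrow\quad x\ge y-1.
\label{beats}
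\end{equation}
We seek an ordering $z_1,\ldots,z_n$ of $X$ with \emph{error} $e$, i.e.,
with $z_i\le z_j+e$ for all $i<j$.  The corresponding \emph{selection}
problem asks for an item within $e$ of the $k$th smallest value.  The
values are fixed in advance, but the adversary is \emph{adaptive}: it
knows the values, the algorithm and all earlier comparisons.  Only the
future coin tosses are hidden from it.

This model describes human judgments, which are unreliable below a just
noticeable difference \cite{afhn}, as well as pairwise statistical tests
between candidate hypotheses \cite{afjos}.  Its deterministic theory is
due to Ajtai, Feldman, Hassidim and Nelson \cite{afhn}.  They showed that
no error below $2$ can be guaranteed, that error $2$ is achievable with
$O(n^{3/2})$ comparisons, and that for each fixed error a deterministic
algorithm needs $n^{1+\Omega(1)}$ comparisons.  They also gave a
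randomized algorithm that finds the maximum with error $3$ in $O(n)$
comparisons, and asked what randomization can do for sorting and
selection.

The randomized case has been resolved only in part.  Acharya et al.\
\cite{afjos} proved that quicksort has error $2$, and that it makes
$O(n\log n)$ comparisons on average if the adversary fixes its answers
beforehand.  An adaptive adversary can make it quadratic, since every
item close to the pivot may be sent to the same side.  Against such an
adversary, they found the maximum with error $2$ and failure probability
$\eps$ in $O(n\log^2(1/\eps))$ comparisons.  The best bounds we know of
for general sorting and selection are those of Trevisan \cite{tre}: error
$4$, with high probability, in $O(n\log^2n)$ and $O(n\log n)$
comparisons, respectively.  Two questions about sorting therefore
remained.  Can any constant error be achieved with $O(n\log n)$
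comparisons?  And what is the smallest error achievable with a nearly
linear number?

We answer both.  Our algorithm \Sort{} has error $3$ with probability at
least $1-\eps$, and always makes $O(n\log(n/\eps))$ comparisons
(Thm~\ref{t:sort}).  Conversely, any error below $3$ requires
$\Omega(n^{3/2})$ comparisons, even if the algorithm may fail with
probability $1/3$ (Thm~\ref{t:lower}).  Hence the randomized complexity
of sorting is
\[
\Theta(n^{3/2})\quad\text{for }2\le e<3,\qquad\qquad
\Theta(n\log n)\quad\text{for }e\ge3.
\]
Selection turns out to be easier.  Our algorithm \Select{} attains error
$2$ with probability at least $1-\eps$ in $O(n\log(h/\eps))$ comparisons,
where $h:=\min\{k,n-k+1\}$ (Thm~\ref{t:select}).  We do not know whether
the factor $\log h$ is needed.

Both algorithms use sampled pivots, as in the method of Floyd and Rivest \cite{flri}, in
the form analyzed by Kiwiel \cite{kiw}.  There, pivots are taken from a
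small random sample, and a hypergeometric tail bound locates them in the
whole input.  The input is then split into five blocks, so that items
equal to a pivot stay out of the recursion.  In our model, sampling
cannot make a partition balanced.  What it still guarantees is that a
\emph{lopsided} partition has a constant fraction of its items close to
the pivot.  This lets us split off a block adjacent to the pivot and put
it in its final order at once.  The block plays the role of the equal
items in \cite{kiw}, and it pays for the comparisons spent on finding it.

Several other ingredients come from earlier work.  Choosing a pivot by a
small round robin, and letting an adversary answer according to how often
an item has been compared, are devices of \cite{afhn}.  Pivoting is
combined with random matches in the maximum-finding algorithm of
\cite{afjos}.  Repairing a lopsided partition with $O(\log n)$ extra
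comparisons per item is the plan of \cite{tre}.  To our knowledge, the
finished blocks, the counting argument that justifies them
(Lem.~\ref{l:gap}), and the randomized lower bound are new.

We state the algorithms in \S\ref{s:alg} and collect the sampling
estimates in \S\ref{s:prelim}.  \Sort{} is analyzed in \S\ref{s:sort},
and \Select{} in \S\ref{s:select}.  The lower bound and the resulting
classification are given in \S\ref{s:lower}.

Ties between equal values are broken once and for all, so that ``the $j$
smallest items'' of a set is well defined.  Such a subset is called an
\emph{initial segment}, and its complement a \emph{final segment}.
Throughout, $\delta:=1/100$.  We have not tried to optimize constants.

\section{The algorithms \Sort{} and \Select{}}
\label{s:alg}
Both algorithms use two kinds of tournaments.  A \emph{round robin} on a
set compares each pair of its items once, and lists the items by
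nondecreasing number of wins.

To \emph{score} a set $B$ in $s$ rounds, we draw independent uniformly
random permutations $\pi_1,\ldots,\pi_s$ of $B$.  For each $i$ and each
$x\in B$, a \emph{game} is played by comparing $x$ with $\pi_i(x)$.  If
$\pi_i(x)=x$, no comparison is made, and $x$ is credited with one win and
one loss.  This takes at most $s|B|$ comparisons.  Each item $x$ has $2s$
\emph{opponents} $\pi_i(x)$ and $\pi_i^{-1}(x)$, counted with
multiplicity.  Its \emph{score} $\sigma(x)$ is its number of wins divided
by $2s$.

The sorting algorithm has a parameter $s\ge100$, which is the same in all
recursive calls.  The initial call is $\Sort(X)$.

\begin{algorithm}
\label{a:sort}
$\Sort(Y)$ (orders the set $Y$, with $m:=|Y|$).
\step{1}{Small set}
If $m\le s$, return the round-robin order of $Y$.
\step{2}{Sampling}
Draw a uniformly random subset $S$ of $Y$ with $|S|=s$.
\step{3}{Pivot}
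Let $p$ be item number $\lceil s/2\rceil$ in the round-robin order of $S$.
\step{4}{Partitioning}
Compare $p$ with all other items of $Y$.  Let $L$ consist of those that
lose to $p$, and $R$ of those that beat $p$.  Set $U:=V:=\emptyset$.
\step{5}{Peeling}
If $|L|<\delta m$, score $B:=R$ in $s$ rounds, and move the
$\lceil\delta|B|\rceil$ items of lowest score from $R$ to $V$.
Otherwise, if $|R|<\delta m$, score $B:=L$ in $s$ rounds, and move the
$\lceil\delta|B|\rceil$ items of highest score from $L$ to $U$.  List $U$
and $V$ by nondecreasing score.
\step{6}{Recursion}
Return the concatenation of $\Sort(L)$, $U$, $p$, $V$, $\Sort(R)$.
\end{algorithm}

The selection algorithm uses a sample size $s_t\ge100$ that depends on
the recursion level $t$.  The initial call is $\Select(X,k,1)$.

\begin{algorithm}
\label{a:select}
$\Select(Y,j,t)$ (seeks the $j$th smallest item of $Y$, with $m:=|Y|$).
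\step{1}{Initiation}
Set $s:=s_t$ and $g:=\delta s$.  If $m\le s$, return item number $j$ in
the round-robin order of $Y$.  If $j\le m/2$, replace $j$ by $m+1-j$, and
exchange the roles of winners and losers from now on.
\step{2}{Sampling}
Draw a uniformly random subset $S$ of $Y$ with $|S|=s$.
\step{3}{Partitioning}
Compare each $p\in S$ with all other items of $Y$, and let $L_p$ consist
of $p$ and the items it beats.  Set $S_-:=\{p\in S:|L_p|<j\}$ and
$S_+:=S\setminus S_-$.
\step{4}{Stopping test}
If $|S_-|<js/m-g$, return the first item in the round-robin order of
$S_+$.
\step{5}{Reduction}
Starting with $D:=\emptyset$, add the sets $L_p$, $p\in S_-$, to $D$ in
order of nonincreasing size, stopping as soon as $|D|\ge\delta m$.  If
$|D|<\delta m$ after all of them have been added, score $Y$ in $s$
rounds, and add to $D$ the $\lceil\delta m\rceil$ items of lowest score.
\step{6}{Recursion}
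Return $\Select(Y\setminus D,\,j-|D|,\,t+1)$.
\end{algorithm}

\begin{remarks}
\label{r:alg}
(a) Exchanging winners and losers amounts to negating all values, and
replaces each score $\sigma$ by $1-\sigma$.  Thus the two cases of Step 5
of \Sort{} are symmetric.  Likewise, after Step 1 of \Select{} we may
assume that $j>m/2$.

(b) At Step 4 of \Select{}, $js/m-g$ lies strictly between $0$ and $s$.
Hence $S_+\ne\emptyset$ if the algorithm stops there, and
$S_-\ne\emptyset$ otherwise.

(c) Step 5 of \Select{} always produces $\delta m\le|D|<j$.  Indeed, if
the first set $L_p$ has at least $\delta m$ items, then $D=L_p$ with
$p\in S_-$.  Otherwise every such set has fewer than $\delta m$ items,
and $|D|<2\delta m+1\le m/2<j$.  So the call at Step 6 is well defined.

(d) Step 6 of \Select{} decreases $j$ and preserves $m-j+1$.  Hence
$\min\{j,m-j+1\}$ never increases, and after Step 1 we have $m-j+1\le h$.
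\end{remarks}

\section{Preliminary analysis}
\label{s:prelim}
\subsection{Deviations of samples and scores}
We use the following tail bounds of Hoeffding \cite{hoe}; see also
\cite{chv} for the hypergeometric case.

\begin{fact}
\label{f:tail}
Let $Z$ be the number of red balls among $s$ balls drawn uniformly
without replacement from an urn, or a sum of $s$ independent random
variables with values in $[0,1]$.  Then for each $g\ge0$, both
$\Prob[Z\ge\Exp Z+g]$ and $\Prob[Z\le\Exp Z-g]$ are at most
$e^{-2g^2/s}$.
\end{fact}

For $g=\delta s$, this bound equals
\begin{equation}
q(s):=\exp(-s/5000).
\label{q}
\end{equation}
Suppose $B$ is scored in $s$ rounds, and let $A\subset B$.  Denote by
$\nu_x(A)$ the fraction of the $2s$ opponents of $x$ that lie in $A$.
Denote by $\gamma(A)$ the fraction of all $s|B|$ games in which both
players lie in $A$.  These quantities depend on the permutations only, so
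the adversary has no influence on them.

\begin{lemma}
\label{l:dev}
Let $x\in B$ and $A\subset B$ be fixed before the permutations are drawn,
and let $a:=|A|/|B|$.  Then each of the events $\nu_x(A)\ge a+\delta$ and
$\nu_x(A)\le a-\delta$ has probability at most $2q(s)$, and the event
$\gamma(A)\ge a^2+\delta$ has probability at most $q(s)$.
\end{lemma}
\begin{proof}
The items $\pi_1(x),\ldots,\pi_s(x)$ are independent and uniform on $B$,
and so are $\pi_1^{-1}(x),\ldots,\pi_s^{-1}(x)$.  Applying
Fact~\ref{f:tail} to each sequence gives the first two bounds.  Next,
$s\gamma(A)$ is the sum of the $s$ independent variables
$|\{z\in A:\pi_i(z)\in A\}|/|B|$.  Each lies in $[0,1]$ and has mean
$a^2$, so Fact~\ref{f:tail} gives the last bound.
\end{proof}

By \eqref{beats}, whatever the adversary does, we have
\begin{align}
\sigma(x)&\le\nu_x(A)\quad\text{if $A$ contains all $z\in B$ with
$z\le x+1$},
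\label{sigup}\\
\sigma(x)&\ge\nu_x(A)\quad\text{if $z<x-1$ for all $z\in A$}.
\label{siglow}
\end{align}

\subsection{Round robins and gaps}
The properties of round robins below are known \cite{afhn}; we include
their short proofs.

\begin{lemma}
\label{l:rr}
Let $z_1,\ldots,z_s$ be the round-robin order of a set $S$.

{\rm(a)} This order has error $2$.

{\rm(b)} Each $z_i$ is within $2$ of the $i$th smallest value of $S$.

{\rm(c)} For $p:=z_{\lceil s/2\rceil}$, more than $s/4$ items of $S$ are
at most $p+1$, and more than $s/4$ are at least $p-1$.
\end{lemma}
\begin{proof}
(a) Suppose $y>x+2$.  Any item beaten by $x$ is at most $x+1<y-1$, so it
is beaten by $y$.  Since $y$ also beats $x$, it has more wins than $x$.

(b) By (a), at least $i$ items are at most $z_i+2$, and at least $s-i+1$
items are at least $z_i-2$.

(c) Let $i:=\lceil s/2\rceil$.  The items $z_1,\ldots,z_i$ play
$i(i-1)/2$ games among themselves, and none has more wins than $p$.  So
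$p$ has at least $(i-1)/2$ wins.  Counting $p$ itself, \eqref{beats}
gives at least $(i+1)/2>s/4$ items that are at most $p+1$.  Similarly $p$
has at least $(s-i)/2$ losses, and $(s-i)/2+1>s/4$.
\end{proof}

The next lemma is the main tool for both algorithms.  Suppose the values
have a gap of width more than $1$ that contains few items, and a fraction
$a$ of the items lies below it.  Those items must collect nearly all
their wins from one another, so their average score is only about $a/2$.

\begin{lemma}
\label{l:gap}
Suppose $B$ is scored.  Let $A\subset A'\subset B$, $a:=|A|/|B|$ and
$a':=|A'|/|B|$.  Assume that each item of $B\setminus A'$ exceeds each
item of $A$ by more than $1$, and that
\begin{equation}
a\ge1/5,\qquad a'\le a+2\delta,\qquad\gamma(A')\le(a')^2+\delta.
\label{gap}
\end{equation}
Then at least $\delta|B|$ items have scores less than $a-\delta$.
\end{lemma}
\begin{proof}
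An item of $A$ can win only games in which both players lie in $A'$.
There are $s|B|\gamma(A')$ such games, each with one winner.  Hence
\[
\sum_{x\in A}\sigma(x)\le\tfrac12|B|\gamma(A')
\le\tfrac12|B|\left[(a+2\delta)^2+\delta\right].
\]
If the assertion fails, more than $(a-\delta)|B|$ items of $A$ have
scores at least $a-\delta$, so the same sum exceeds $(a-\delta)^2|B|$.
This is impossible, because for $a\ge1/5$ and $\delta=1/100$,
\[
2(a-\delta)^2-(a+2\delta)^2-\delta=a(a-8\delta)-2\delta^2-\delta
\ge0.024-0.0102>0.\qedhere
\]
\end{proof}

\section{Analysis of \Sort{}}
\label{s:sort}
A call of \Sort{} is \emph{proper} if $m>s$.  Each proper call removes
its pivot from the recursion, so there are at most $n$ proper calls.

\subsection{The error}
We say that a proper call is \emph{good} if the following two conditions
hold.
\begin{itemize}
\item[(G1)] The sample $S$ contains fewer than $s/4$ of the
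$\lfloor0.24m\rfloor$ smallest items of $Y$, and fewer than $s/4$ of the
$\lfloor0.24m\rfloor$ largest ones.
\item[(G2)] If Step 5 scores $B=R$, then for every $x\in B$ and every
nonempty initial segment $A$ of $B$, with $a:=|A|/|B|$, we have
$|\nu_x(A)-a|<\delta$ and $\gamma(A)<a^2+\delta$.  If Step 5 scores
$B=L$, the same holds for final segments.
\end{itemize}

\begin{lemma}
\label{l:good}
Given everything that happened before it, a proper call fails to be good
with probability at most $7n^2q(s)$.
\end{lemma}
\begin{proof}
Since $1/4=0.24+\delta$, Fact~\ref{f:tail} shows that (G1) fails with
probability at most $2q(s)$.  The set $B$ depends on the adversary, but
it is determined before the permutations are drawn.  So by
Lem.~\ref{l:dev}, (G2) fails with probability at most $(4m^2+m)q(s)$.
Finally, $2+4m^2+m\le7n^2$.
\end{proof}

We now show that the peeled block may be placed without further work.

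\begin{lemma}
\label{l:peel}
Consider a good call in which Step 5 scores $B=R$.  If $y\in V$, $x\in B$
and $\sigma(x)\ge\sigma(y)$, then $y\le x+3$.
\end{lemma}
\begin{proof}
By Lem.~\ref{l:rr}(c) and (G1), some sample item that is at most $p+1$
lies outside the $\lfloor0.24m\rfloor$ smallest items of $Y$.  Hence more
than $0.24m$ items of $Y$ are at most $p+1$.  The set $B$ omits fewer
than $\delta m+1\le2\delta m$ items of $Y$.  Therefore
\begin{equation}
|\{z\in B:z\le p+1\}|>0.22|B|.
\label{dense}
\end{equation}
Also, every item of $B$ has beaten $p$; in particular $x\ge p-1$.

Suppose for contradiction that $y>x+3$.  Consider the initial segments
\[
A:=\{z\in B:z\le x+1\}\quad\text{and}\quad A':=\{z\in B:z<y-1\},
\]
with relative sizes $a$ and $a'$.  Since $y-1>x+2$, we have
$A\subset A'$, and each item of $B\setminus A'$ exceeds each item of $A$
by more than $1$.  Since $y-1>x+2\ge p+1$, \eqref{dense} yields
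$a'>0.22$.  By \eqref{sigup}, \eqref{siglow} and (G2),
\[
a'-\delta<\nu_y(A')\le\sigma(y)\le\sigma(x)\le\nu_x(A)<a+\delta.
\]
Thus $a'<a+2\delta$, and so $a>1/5$.  Together with (G2), this gives
\eqref{gap}.  By Lem.~\ref{l:gap}, at least $\lceil\delta|B|\rceil$ items
have scores less than $a-\delta\le a'-\delta<\sigma(y)$.  This
contradicts $y\in V$.
\end{proof}

\subsection{The number of comparisons}
The following bound holds for all coin tosses and all answers.

\begin{lemma}
\label{l:cost}
If $s\ge200\ln n+100$, then $\Sort(X)$ makes at most $201ns$ comparisons.
\end{lemma}
\begin{proof}
Every proper call has two properties at Step 6:
\begin{itemize}
\item[(i)] $|L|,|R|\le(1-\delta)m$;
\item[(ii)] at least two of the blocks $L,U,V,R$ have at least
$\delta m/2$ items.
\end{itemize}
Both are clear if nothing is peeled, since then $|L|,|R|\ge\delta m$.  If
$B=R$ is scored, then $|L|<\delta m$ and $|B|\ge m/2$.  Afterwards
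$|V|\ge\delta|B|$ and $(1-\delta)|B|-1\le|R|\le(1-\delta)|B|$, which
gives (i) and (ii).  The case $B=L$ is symmetric.

The sets handled at Step 1 are disjoint and have at most $s$ items each,
so they cost at most $ns/2$ in total.

By (i), each item belongs to at most $1+\delta^{-1}\ln n\le s/2$ proper
calls.  So Step 4 costs at most $ns/2$ in total.

Step 5 costs at most $s|B|\le s|U\cup V|/\delta$.  The peeled blocks of
different calls are disjoint, so the total is at most $100ns$.

For Step 3, assume that the initial call is proper.  Consider the tree
whose nodes are $X$ and all blocks, produced by any call, that have at
least $\delta s/2$ items.  The set of each proper call is a node, and it
has at least two children by (ii).  The leaves are disjoint, so there are
at most $2n/(\delta s)$ leaves, and fewer proper calls than that.  Each
round robin at Step 3 costs at most $s^2/2$, for a total of at most
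$100ns$.
\end{proof}

\begin{theorem}
\label{t:sort}
Let $0<\eps\le1/2$ and $s:=\lceil5000\ln(7n^3/\eps)\rceil$.  For every
input and every adaptive adversary, $\Sort(X)$ makes $O(n\log(n/\eps))$
comparisons, and with probability at least $1-\eps$ its output has error
$3$.
\end{theorem}
\begin{proof}
The count follows from Lem.~\ref{l:cost}.  By Lem.~\ref{l:good} and
\eqref{q}, all proper calls are good with probability at least
$1-7n^3q(s)\ge1-\eps$.  Assume this event.

We show by induction on $m$ that each call returns an order with error
$3$.  For $m\le s$, use Lem.~\ref{l:rr}(a).  For a proper call, let $y$
precede $x$ in the output, and consider the possible cases.
\begin{itemize}
\item If both lie in $L$, or both in $R$, use the induction hypothesis.
\item If $y\in L\cup U\cup\{p\}$ and $x\in\{p\}\cup V\cup R$, then
$y\le p+1\le x+2$ by \eqref{beats}.
\item If $y\in V$, then $x\in V\cup R$ and $\sigma(x)\ge\sigma(y)$, so
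$y\le x+3$ by Lem.~\ref{l:peel}.
\item The remaining case $x\in U$ is symmetric to the previous one
(Rem.~\ref{r:alg}(a)).\qedhere
\end{itemize}
\end{proof}

\begin{remarks}
(a) For any fixed $\beta>0$, the choice $\eps=n^{-\beta}$ gives
$O(n\log n)$ comparisons with failure probability at most $n^{-\beta}$.

(b) If a random integer can be drawn in constant time, the running time
is $O(ns)$ as well, since the items can be ordered by their numbers of
wins with a counting sort.

(c) We have not assumed that the adversary answers a repeated comparison
consistently.  It may also see all coin tosses made so far.
\end{remarks}

\section{Analysis of \Select{}}
\label{s:select}
Consider a call of \Select{} with $m>s$, after the possible reflection at
Step 1.  Let $\mu$ be the $j$th smallest value of $Y$, and let $H$
consist of the $m-j+1$ largest items of $Y$.  Define
\[
A:=\{z\in Y:z<\mu-1\},\quad A':=\{z\in Y:z<\mu\},\quad
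a:=|A|/m,\quad a':=|A'|/m.
\]
These sets are determined before Step 2.  We now say that the call is
\emph{good} if the following conditions hold.
\begin{itemize}
\item[(H1)] $S$ contains more than $js/m-g$ of the $j$ smallest items of
$Y$.
\item[(H2)] $|S\cap A|<as+g$.
\item[(H3)] If Step 5 scores $Y$, then $\gamma(A')<(a')^2+\delta$, and
$\nu_y(A)>a-\delta$ for all $y\in H$.
\end{itemize}
We have $|H|\le h$ by Rem.~\ref{r:alg}(d).  Hence, by Fact~\ref{f:tail}
and Lem.~\ref{l:dev}, given the past, the call fails to be good with
probability at most
\begin{equation}
(3+2h)\,q(s)\le5h\,q(s).
\label{selfail}
\end{equation}

\begin{lemma}
\label{l:stop}
If a good call returns $z$ at Step 4, then $|z-\mu|\le2$.
\end{lemma}
\begin{proof}
Since $z\in S_+$, the set $L_z$ has at least $j$ items.  They are all at
most $z+1$, so $\mu\le z+1$.  By (H1) and the stopping test, $S$ contains
more than $|S_-|$ items that are at most $\mu$.  One of them lies in
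$S_+$, so $z\le\mu+2$ by Lem.~\ref{l:rr}(b).
\end{proof}

\begin{lemma}
\label{l:reduce}
Suppose a good call reaches Step 6.  Let $\hat\mu$ be the $(j-|D|)$th
smallest value of $Y\setminus D$.  Then each $z\in Y\setminus D$ with
$|z-\hat\mu|\le2$ satisfies $|z-\mu|\le2$.
\end{lemma}
\begin{proof}
At least $j-|D|$ of the $j$ smallest items of $Y$ remain, so
$\hat\mu\le\mu$ and $z\le\mu+2$.  It remains to show that $z\ge\mu-2$.
Let $\alpha$ be the largest of the pivots $p$ whose sets $L_p$ were added
to $D$; there is at least one by Rem.~\ref{r:alg}(b).

First, suppose $\alpha\ge\mu-1$.  Since $z\notin L_\alpha$, the item $z$
has beaten $\alpha$.  Hence $z\ge\alpha-1\ge\mu-2$.

Next, suppose $\alpha<\mu-1$.  It suffices to prove that
$D\cap H=\emptyset$, for then $\hat\mu=\mu$.  The items of the added sets
$L_p$ are at most $\alpha+1<\mu$, so they are not in $H$.  If $Y$ is
scored, then all sets $L_p$ with $p\in S_-$ were added, and thus
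$S_-\subset A$.  Since the call did not stop at Step 4, (H2) gives
\[
js/m-g\le|S_-|<as+g,\qquad\text{so that}\qquad a>j/m-2\delta.
\]
As $j/m>1/2$ and $a'<j/m$, we get $a>1/5$ and $a'<a+2\delta$.  Together
with (H3), this gives \eqref{gap}.  Moreover, each item outside $A'$
exceeds each item of $A$ by more than $1$.  By Lem.~\ref{l:gap}, at least
$\lceil\delta m\rceil$ items have scores less than $a-\delta$.  On the
other hand, each $y\in H$ is at least $\mu$, so
$\sigma(y)\ge\nu_y(A)>a-\delta$ by \eqref{siglow} and (H3).  Hence no
item of $H$ is among the $\lceil\delta m\rceil$ items of lowest score.
\end{proof}

\begin{theorem}
\label{t:select}
Let $0<\eps\le1/2$, $h:=\min\{k,n-k+1\}$ and
$s_t:=\lceil5000\ln(5h2^t/\eps)\rceil$.  For every input and every
adaptive adversary, $\Select(X,k,1)$ makes $O(n\log(h/\eps))$
comparisons, and with probability at least $1-\eps$ it returns an item
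within $2$ of the $k$th smallest value of $X$.
\end{theorem}
\begin{proof}
By \eqref{selfail} and \eqref{q}, the call at level $t$ fails to be good
with probability at most $\eps2^{-t}$.  So with probability at least
$1-\eps$, all calls with $m>s$ are good.  In that case the last call
returns an item within $2$ of its own target, by Lem.~\ref{l:rr}(b) or
Lem.~\ref{l:stop}.  Lemma~\ref{l:reduce} carries this property back to
the first call.

The call at level $t$ has $m\le(1-\delta)^{t-1}n$ by
Rem.~\ref{r:alg}(c), and it makes at most $2s_tm$ comparisons outside
Step 6.  Since $s_t=O(t+\log(h/\eps))$, the total is at most
\[
2n\sum_{t\ge1}(1-\delta)^{t-1}s_t=O(n\log(h/\eps)).\qedhere
\]
\end{proof}

\section{Lower bounds}
\label{s:lower}
We now show that the error $3$ of \Sort{} cannot be reduced at a nearly
linear cost.  Two items with values $0$ and $3$ are hidden among items
with values $1$ and $2$.  The two can give identical answers against
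every other item.  The adversary lets the other items imitate these
answers whenever they meet an item that has been compared many times.

\begin{theorem}
\label{t:lower}
Let $n\ge6$.  For any randomized sorting algorithm that makes at most $T$
comparisons, there are an input with values in $\{0,1,2,3\}$ and an
adaptive adversary such that, with probability at least
\[
\frac12-\frac{12T}{n^{3/2}},
\]
an item of value $3$ is output before an item of value $0$.
\end{theorem}
\begin{proof}
Our adversary repeats its answer if a pair is compared again, so we may
assume that no pair is compared twice.  We shall describe a random input
and adversary that do not depend on the algorithm.  By averaging, it
suffices to prove the bound for this distribution and a deterministic
algorithm.

Let $d:=\lceil\sqrt n\,\rceil$.  At a given comparison, an item is
\emph{heavy} if it has taken part in at least $d$ earlier comparisons,
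and \emph{light} otherwise.  The \emph{early opponents} of an item are
the items it meets in its first $d$ comparisons.  A \emph{transcript} is
the sequence of comparisons and answers of a complete run; it determines
the output.

First, consider the following \emph{null experiment}, which involves no
values.  Each item $z$ has an independent fair bit $c(z)$.  If exactly
one of the two compared items, say $z$, is heavy, then $z$ wins iff
$c(z)=1$.  Every other comparison is decided by a fresh fair coin.

Next, for an ordered pair $(u,v)$ of distinct items, consider the
following \emph{real experiment}.  The \emph{special} items $u$ and $v$
have values $0$ and $3$, respectively.  Each remaining, \emph{ordinary}
item $z$ has two independent fair bits $b(z)$ and $b'(z)$, and its value
is $1+b(z)$.  The adversary answers by three rules.
\begin{itemize}
\item The item $v$ beats $u$.
\item An ordinary item $z$ beats a special item iff $b(z)=1$.
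\item Two ordinary items are treated as in the null experiment, with
$c(z):=b'(z)$ if $z$ has a special early opponent, and $c(z):=b(z)$
otherwise.
\end{itemize}
The bit $c(z)$ is needed only when $z$ is heavy, and by then its early
opponents are known.  All these answers obey \eqref{beats}.

We say that a transcript \emph{exposes} the pair $\{u,v\}$ if at least
one of the following holds:
\begin{itemize}
\item[(i)] $u$ and $v$ are compared;
\item[(ii)] $u$ or $v$ takes part in at least $d$ comparisons;
\item[(iii)] some item has one of $u,v$ as an early opponent, and is also
compared with the other.
\end{itemize}
We claim that a transcript that does not expose $\{u,v\}$ has the same
probability in both experiments.  In the null experiment, each of its
answers is decided by one fair bit.  This is the bit $c(z)$ if $z$ is the
only heavy item compared, and a bit used nowhere else otherwise.  We
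check that the same is true in the real experiment, where the bits $c(z)$
are also independent and fair along the given transcript.

For two ordinary items this holds by definition.  The special items never
meet and are always light, since (i) and (ii) fail.  So consider a
comparison of a special item with an ordinary item $z$, which is decided
by $b(z)$.
\begin{itemize}
\item Suppose $z$ is heavy.  This special item is not an early opponent
of $z$, because no pair is compared twice.  Neither is the other one,
because (iii) fails.  Hence $c(z)=b(z)$, and $z$ wins iff $c(z)=1$.
\item Suppose $z$ is light.  Then this special item is an early opponent
of $z$.  Hence $c(z)=b'(z)$, and $z$ never meets the other special item,
because (iii) fails.  So $b(z)$ is used nowhere else.
\end{itemize}
This proves the claim.

Now fix any transcript, and count the unordered pairs it exposes.  At
most $T$ pairs satisfy (i).  At most $2T/d$ items take part in $d$ or
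more comparisons, so at most $2T(n-1)/d$ pairs satisfy (ii).  An item
that takes part in $r$ comparisons accounts for at most $dr$ pairs in
(iii), so at most $2Td$ pairs satisfy (iii).  The fraction of exposed
pairs is therefore at most
\[
\frac{(2+4d)T}{n(n-1)}+\frac{4T}{dn}
\le\frac{(4\sqrt n+6)T}{n(n-1)}+\frac{4T}{n^{3/2}}
\le\frac{12T}{n^{3/2}},
\]
where the last step uses $n\ge6$.

Finally, choose $(u,v)$ uniformly at random.  In the null experiment, the
transcript is independent of $(u,v)$, so $v$ is output before $u$ with
probability exactly $1/2$.  Hence, with probability at least
$1/2-12T/n^{3/2}$, the item $v$ is output before $u$ and the pair is not
exposed.  By the claim, this event has the same probability in the real
experiment.
\end{proof}

For the matching upper bound, we quote the following result
\cite{afhn}.

\begin{fact}
\label{f:det}
There is a deterministic algorithm that sorts $n$ items with error $2$,
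against any adversary, using $O(n^{3/2})$ comparisons.
\end{fact}

\begin{corollary}
\label{c:class}
Fix $e\ge0$, and let $n\ge6$.  Consider randomized algorithms that, for
every input and every adaptive adversary, sort with error $e$ with
probability at least $2/3$.

{\rm(a)} If $e<2$, no such algorithm exists.

{\rm(b)} If $2\le e<3$, the optimal number of comparisons is
$\Theta(n^{3/2})$.

{\rm(c)} If $e\ge3$, the optimal number of comparisons is
$\Theta(n\log n)$.
\end{corollary}
\begin{proof}
(a) We use the cyclic example of \cite{afhn}.  Take three items with
values $0,1,2$, where $0$ beats $1$, $1$ beats $2$, and $2$ beats $0$.
The answers do not change if the values are rotated along this cycle.
Any order of the three items puts some winner before its loser.  So under
a random rotation, $2$ precedes $0$ with probability at least $1/3$.
With two independently rotated triples, far from each other and from the
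remaining items, the success probability is at most $4/9$.

(b) By Thm~\ref{t:lower}, at least $n^{3/2}/72$ comparisons are needed.
The upper bound is Fact~\ref{f:det}.

(c) The upper bound is Thm~\ref{t:sort}.  For the lower bound, assign
values spaced more than $e$ apart in random order.  Only one output is
then correct, so $T$ comparisons succeed with probability at most
$2^T/n!$.
\end{proof}

\begin{remarks}
(a) The corollary also holds for the expected number of comparisons.
Indeed, stopping an algorithm once it exceeds $12$ times its worst
expected cost raises the failure probability to at most $5/12<1/2$, and
the same lower bounds apply.  It holds for success probability
$1-n^{-\beta}\ge2/3$ as well, for any fixed $\beta>0$.

(b) Adaptivity is essential in Thm~\ref{t:lower}, since quicksort attains
error $2$ with $O(n\log n)$ expected comparisons against a nonadaptive
adversary \cite{afjos}.

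(c) The error $2$ in Thm~\ref{t:select} is optimal for $n\ge4$ and
$\eps<1/3$.  To see this, place a randomly rotated cyclic triple, far
from the other items, so that its smallest or largest value has rank $k$.
Thus for $2\le e<3$, any single rank can be found with $O(n\log n)$
comparisons, whereas sorting needs $\Omega(n^{3/2})$.

(d) For $k=n$, Thm~\ref{t:select} gives $O(n\log(1/\eps))$ comparisons,
against $O(n\log^2(1/\eps))$ in \cite{afjos}.  For the median, we leave
open whether $O(n)$ comparisons suffice for some constant error.
\end{remarks}

\end{document}
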